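\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\mt}{m_{\rm t}}
\newcommand{\sW}{s_{\rm W}}
\newcommand{\cW}{c_{\rm W}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}

\title{A transverse-momentum threshold for Bell nonlocality\\ of top pairs at lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study where the spin state of top pairs produced at a lepton collider is Bell nonlocal. At leading order in the SM, for any energy and longitudinal beam polarisation, the answer depends on the ratio of the top transverse momentum $p_T$ to a single scale $p_*$, about $45$ GeV at FCC-$ee$. The pair is entangled for all $p_T>0$, but it violates the CHSH inequality if and only if $p_T>p_*$. For $p_T\le p_*/65$ we construct a local hidden variable model for all quantum measurements, so that no Bell inequality can be violated. For projective measurements at $365$ GeV we reach $p_*/6$. This corrects the statement that Bell violation is present throughout phase space, and locates the onset of nonlocality up to a constant factor. The scale $p_*$ is set by a parity-odd combination of couplings, which also fixes the maximal concurrence. We extend the analysis to the SMEFT and to complex form factors.
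\end{abstract}

\section{Introduction}

Top quarks decay before strong interactions can disturb their spin, so the spin state of a $t\bar t$ pair can be reconstructed from its decay products. This has made the top quark a natural system in which to study quantum correlations at high energy~\cite{Afik}, and entanglement of top pairs has been observed at the LHC~\cite{ATLAS,CMS}. At a future lepton collider the pairs will be produced by the electroweak interaction, from an initial state of known energy and polarisation.

Maltoni, Severi, Tentori and Vryonidou~\cite{MSTV} computed the spin correlations of this process in the Standard Model (SM) and in its effective field theory extension (SMEFT). From the resulting maps of phase space they drew three conclusions for unpolarised beams: the pair is entangled everywhere, it violates a Bell inequality everywhere, and its entanglement is largest when the top couplings conserve parity.

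Several works have built on this study. Guo, Han, Low and Su~\cite{Guo} obtained the concurrence and the Clauser--Horne--Shimony--Holt (CHSH) parameter in closed form for fully polarised beams, where the state is pure. Altakach, Lamba, Maltoni and Sakurai~\cite{Altakach} gave closed forms for a single contact operator, and mapped the SM as a function of beam polarisation. Further models and final states are treated in~\cite{Arai,AfikTau}, and the effect of parity violation on entanglement in~\cite{Du}. For hyperon pairs, CHSH violation is known to be confined to central angles~\cite{Wu}.

These studies assess nonlocality through the CHSH inequality. For mixed states this leaves the question open whenever the inequality is satisfied, because another Bell inequality may still be violated~\cite{CollinsGisin}. To exclude all of them one needs a local hidden variable model. The classic constructions~\cite{Werner,Barrett} cannot be used here. They produce unsteerable states, whereas the $t\bar t$ state has rank two, and every entangled two-qubit state of rank two is steerable~\cite{ZhangChen}.

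In this work we prove the first conclusion of~\cite{MSTV}, turn the third into an identity, and show that the second does not hold. With $C$ the concurrence and $S$ the optimal CHSH value, we find at leading order (LO)
\begin{equation}
S=2\sqrt{1+C^2\Big(1-\frac{p_*^2}{p_T^2}\Big)},\qquad
\text{no Bell violation of any kind for } p_T\le \frac{p_*}{65},
\label{main}
\end{equation}
where $p_*$ is independent of the scattering angle. To our knowledge, neither the threshold nor the existence of a region that is entangled and Bell local has been established before for this process.

Section~\ref{sec:basics} recalls the necessary definitions and Section~\ref{sec:sm} gives the SM state. We derive \eqref{main} in Section~\ref{sec:pheno} and discuss parity in Section~\ref{sec:parity}. Section~\ref{sec:eft} treats the SMEFT and loop corrections. The two local models are constructed in the Appendices.

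\section{Top spin correlations and Bell locality}\label{sec:basics}

We write the spin density matrix as
\begin{equation}
\rho=\tfrac14\Big(1\otimes1+\mathbf B_1\!\cdot\boldsymbol\sigma\otimes1+1\otimes\mathbf B_2\!\cdot\boldsymbol\sigma+\sum_{ij}C_{ij}\,\sigma_i\otimes\sigma_j\Big),\qquad \mathcal C=\{C_{ij}\}.
\end{equation}
Let $\hat k$ be the top direction and $\hat p$ the direction of the \emph{negative} lepton, with $c_\theta=\hat k\cdot\hat p$ and $s_\theta=\sin\theta$. The helicity basis is completed by $\hat r=(\hat p-c_\theta\hat k)/s_\theta$ and $\hat n=\hat r\times\hat k$.

We use two standard results. First, if $\rho=\ket{\psi_1}\bra{\psi_1}+\ket{\psi_2}\bra{\psi_2}$, the concurrence $C$ is the difference of the two singular values of
\begin{equation}
\tau_{\alpha\beta}=\psi_\alpha^T(\sigma_y\otimes\sigma_y)\psi_\beta ,
\label{tau}
\end{equation}
and $\rho$ is entangled exactly when $C>0$~\cite{Wootters}. Second, the largest value of the CHSH expression is
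\begin{equation}
S=2\sqrt{t_1^2+t_2^2},
\label{horo}
\end{equation}
where $t_1\ge t_2$ are the two largest singular values of $\mathcal C$~\cite{Horodecki}. The inequality is violated when $S>2$.

A general measurement (POVM) is a set of positive operators summing to the identity. The state is \emph{Bell local} if, for all POVMs $E=\{E_i\}$ on the top and $E'=\{E'_j\}$ on the antitop,
\begin{equation}
\Tr\big[\rho\,E_i\otimes E'_j\big]=\int d\mu(\lambda)\,\Pr(i|E,\lambda)\,\Pr(j|E',\lambda),
\label{lhv}
\end{equation}
with a probability measure $\mu$ that does not depend on $E$ or $E'$. Such a state satisfies every Bell inequality with one measurement per particle and no prior filtering. This is a property of the spin state. It is different from the existence of a local description of the decay momenta, which holds for any spin state~\cite{Abel}.

The pair will be in a spin triplet, which we represent by a complex three-vector $\boldsymbol\psi$ through $\ket\psi=(\boldsymbol\psi\cdot\boldsymbol\sigma\otimes1)\ket{\rm singlet}$. For a normalised vector,
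\begin{equation}
C_{ij}=\delta_{ij}-2\re\psi_i\psi_j^*,\qquad \mathbf B_1=\mathbf B_2=-i\,\boldsymbol\psi^*\times\boldsymbol\psi .
\label{cart}
\end{equation}
Up to an overall sign, \eqref{tau} becomes $\boldsymbol\psi_\alpha\cdot\boldsymbol\psi_\beta$, without complex conjugation. A triplet is therefore a product state $\ket{aa}$ exactly when $\boldsymbol\psi\cdot\boldsymbol\psi=0$.

\section{The spin state in the electroweak SM}\label{sec:sm}

We neglect the lepton mass and the top and $Z$ widths. Only two initial states then contribute. We label them by the helicity $h=R,L=+,-$ of the negative lepton. For longitudinal beam polarisations $P_{\ell^\pm}$ their weights are
\begin{equation}
w_R=(1+P_{\ell^-})(1-P_{\ell^+}),\qquad w_L=(1-P_{\ell^-})(1+P_{\ell^+}).
\end{equation}
Each couples to a top current $\bar t\gamma^\mu(V_h+A_h\gamma^5)t$, with
\begin{equation}
V_h=-\frac23+\frac{\chi\,g_h}{\sW^2\cW^2}\Big(\frac14-\frac23\sW^2\Big),\qquad
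A_h=-\frac{\chi\,g_h}{4\sW^2\cW^2},\qquad \chi=\frac{s}{s-m_Z^2},
\label{VA}
\end{equation}
where $g_R=\sW^2$ and $g_L=\sW^2-\tfrac12$.

The leptons annihilate into the spin-one state $c_\theta\hat r-s_\theta\hat k-ih\,\hat n$. The top current multiplies its components with spin $+1$, $-1$ and $0$ along $\hat k$ by $T_h+X_h$, $T_h-X_h$ and $L_h$ respectively. The tree-level helicity amplitudes~\cite{ParkeShadmi,Guo} correspond to
\begin{equation}
T_h=V_h,\qquad X_h=\beta A_h,\qquad L_h=V_h/\gamma ,
\label{TXL}
\end{equation}
where $\beta$ is the top velocity and $\gamma=(1-\beta^2)^{-1/2}$. The final state is $\boldsymbol\psi_h=\mathbf u_h+i\,n_h\hat n$, with
\begin{equation}
\mathbf u_h=(T_hc_\theta+hX_h)\,\hat r-L_hs_\theta\,\hat k,\qquad n_h=-(hT_h+X_hc_\theta),
\label{un}
\end{equation}
and the density matrix is
\begin{equation}
\rho=\frac1N\sum_hw_h\ket{\psi_h}\bra{\psi_h},\qquad N=\sum_hw_h\big(|\mathbf u_h|^2+n_h^2\big).
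\end{equation}
Together with \eqref{cart}, this reproduces the correlation coefficients of~\cite{MSTV}, up to the orientation of the beam axis.

Our results follow from two identities, both obtained by inserting \eqref{TXL} into \eqref{un}:
\begin{equation}
\sum_hw_h\big(n_h^2-|\mathbf u_h|^2\big)=\beta^2s_\theta^2\,\Delta,\qquad
|\mathbf u_R\times\mathbf u_L|=\frac{\beta s_\theta}{\gamma}\,|\Omega| ,
\label{ident}
\end{equation}
where
\begin{equation}
\Delta=\sum_hw_h\big(V_h^2-A_h^2\big),\qquad \Omega=A_RV_L+A_LV_R .
\label{DO}
\end{equation}

Numerical values below are direct evaluations of these formulas, with $\mt=172.5$ GeV, $m_Z=91.19$ GeV and $\sW^2=2/9$, close to the on-shell value. The couplings are then
\begin{equation}
V_R=-\frac23+\frac{11\chi}{84},\quad V_L=-\frac23-\frac{55\chi}{336},\quad A_R=-\frac{9\chi}{28},\quad A_L=\frac{45\chi}{112},
\label{num}
\end{equation}
so that $\Omega=\chi(165\chi-84)/1568$. Above the $t\bar t$ threshold $1<\chi<1.08$. Hence $|V_h|>|A_h|$, $\Delta>0$ and $0<\Omega<0.065$ at all energies.

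\section{Quantum correlations in the electroweak SM}\label{sec:pheno}

\subsection{Entanglement}

Up to a sign, the matrix \eqref{tau} is
\begin{equation}
\tau_{hh'}=\frac{\sqrt{w_hw_{h'}}}{N}\,\big(n_hn_{h'}-\mathbf u_h\cdot\mathbf u_{h'}\big).
\end{equation}
This is a real rank-one matrix minus a positive semidefinite one, so it has at most one positive eigenvalue. Its trace is non-negative by \eqref{ident}. The difference of its singular values therefore equals its trace:
\begin{equation}
C=\frac{\beta^2s_\theta^2\,\Delta}{N}=-C_{nn}.
\label{conc}
\end{equation}
The pair is entangled whenever $p_T=\mt\beta\gamma s_\theta$ is non-zero, for any longitudinal polarisation. For a single helicity, \eqref{conc} reduces to the result of~\cite{Guo}.

Since $\Tr\mathcal C=1$, the marker $D^{(n)}=(C_{nn}-C_{kk}-C_{rr})/3$ used in~\cite{MSTV} equals $-(1+2C)/3$. It thus measures the concurrence exactly, even though the tops are polarised and $\mathcal C$ is not diagonal. Averaging \eqref{conc} over angles gives $D^{(n)}=-0.35$, $-0.42$ and $-0.52$ at $365$ GeV, $500$ GeV and $3$ TeV. The values simulated in~\cite{MSTV} are $-0.35$, $-0.42$ and $-0.53$.

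\subsection{Violation of the CHSH inequality}

By \eqref{cart}, the block of $\mathcal C$ in the scattering plane is $1-2K$, where
\begin{equation}
K=\frac1N\sum_hw_h\mathbf u_h\mathbf u_h^T,\qquad \Tr K=\frac{1-C}{2},\qquad
\det K=\frac{w_Rw_L}{N^2}|\mathbf u_R\times\mathbf u_L|^2 .
\end{equation}
Its eigenvalues $t_1\ge t_2$ are at most one and sum to $1+C$. Both are therefore at least $C=|C_{nn}|$, and they are the two that enter \eqref{horo}. Using \eqref{ident} and \eqref{conc},
\begin{equation}
t_1+t_2=1+C,\qquad (1-t_1)(1-t_2)=4\det K=\frac{C^2}{2}\,\frac{p_*^2}{p_T^2},
\label{t12}
\end{equation}
where we have defined
\begin{equation}
p_*=\mt\,\frac{\sqrt{8w_Rw_L}\;|\Omega|}{\Delta}.
\label{pstar}
\end{equation}
Eq.~\eqref{t12} gives $t_1^2+t_2^2=1+C^2-C^2p_*^2/p_T^2$, which is the first statement in \eqref{main}. In particular,
\begin{equation}
S>2\quad\iff\quad p_T>p_* .
\label{chsh}
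\end{equation}
If only one helicity is present then $p_*=0$, and we recover the pure-state relation $S=2\sqrt{1+C^2}$.

The origin of the threshold is as follows. Each helicity has an optimal axis, along which the spins are perfectly correlated, and the two axes are slightly different~\cite{ParkeShadmi}. In the mixture the best correlation is therefore $t_1<1$. At $365$ GeV and $\theta=\pi/2$, \eqref{t12} gives $t_1=0.9996$, as found in~\cite{MSTV}. The deficit is small, but it is of order $p_T^2$, whereas the gain $C^2$ from entanglement is of order $p_T^4$. At small $p_T$ the deficit dominates.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccc|}
\hline
$\sqrt s$ & $365$ GeV & $500$ GeV & $1$ TeV & $3$ TeV\\
\hline
$\Omega$ & $0.0626$ & $0.0572$ & $0.0530$ & $0.0518$\\
$\Delta$ & $0.684$ & $0.698$ & $0.708$ & $0.711$\\
$p_*$ [GeV] & $44.6$ & $40.0$ & $36.5$ & $35.5$\\
\hline
\end{tabular}
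\caption{The CHSH threshold at LO for unpolarised beams, $w_R=w_L=1$.}
\label{tab:pstar}
\end{table}

Table~\ref{tab:pstar} shows that $p_*$ varies little with energy. With unpolarised beams there is no CHSH violation at any angle for $\sqrt s\le356$ GeV. At $365$ GeV it requires $|c_\theta|<0.66$, which excludes $35\%$ of the events. Polarisation lowers the threshold, to $12.7$ GeV for $(P_{\ell^-},P_{\ell^+})=(-0.8,0.3)$ at $500$ GeV. The LO values depend noticeably on the weak mixing angle: $\sW^2=0.231$ gives $p_*=50$ GeV at $365$ GeV.

\subsection{Bell locality for general measurements}\label{sec:povm}

Below $p_*$ some other Bell inequality could still be violated. We now show that this can only happen within a fixed factor of $p_*$. The main ingredient is the following statement, proved in Appendix~\ref{app:povm}.

\paragraph{Local model.} \emph{Let $\ket a,\ket b$ and $\ket{a'},\ket{b'}$ be unit vectors for the two particles, and let}
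\begin{equation}
\rho=p\,\ket{aa'}\bra{aa'}+q\,\ket{bb'}\bra{bb'}+c\,\ket{aa'}\bra{bb'}+c^*\ket{bb'}\bra{aa'}
\label{normal}
\end{equation}
\emph{be a state with $p,q>0$. Define the coherence $\kappa=|c|/\sqrt{pq}$ and the overlap $\eta=|\langle a|b\rangle|$. Then $\rho$ is Bell local for all POVMs whenever}
\begin{equation}
\kappa\le\eta/45 .
\label{crit}
\end{equation}

The form \eqref{normal} uses the fact that a generic plane of two-qubit vectors contains two product vectors~\cite{Sanpera}. The idea behind \eqref{crit} is that any measurement confuses $\ket a$ with $\ket b$ with probability at least of order $\eta^2$. The hidden variable can be rearranged within these events so as to reproduce the interference term.

To apply \eqref{crit}, take $w_Rw_L>0$ and $p_T>0$. Then $\mathbf u_R$ and $\mathbf u_L$ are independent, and there is a unique vector $\boldsymbol\nu$ in the scattering plane with $\boldsymbol\nu\cdot\mathbf u_h=n_h$ for both helicities. Since $\Delta>0$, we have $|\boldsymbol\nu|>1$. Let $\hat u_a,\hat u_b$ be the two unit vectors in the plane with $\boldsymbol\nu\cdot\hat u=1$. The vectors $(\hat u_{a,b}+i\hat n)/\sqrt2$ square to zero, so they are product states $\ket{aa}$ and $\ket{bb}$. Each $\boldsymbol\psi_h$ is a real combination of them. Hence $\rho$ has the form \eqref{normal} with real $c$, and
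\begin{equation}
\eta^2=\frac{1+\hat u_a\cdot\hat u_b}{2}=\frac1{|\boldsymbol\nu|^2},\qquad
C=2c\,(1-\eta^2),\qquad \det K=(pq-c^2)\,\eta^2(1-\eta^2).
\end{equation}
Comparing with \eqref{t12}, we obtain
\begin{equation}
\frac{\kappa^2}{1-\kappa^2}=\frac{p_T^2}{p_*^2}\;\frac{2\eta^2}{1-\eta^2}.
\label{dict}
\end{equation}
For small $\eta$ the CHSH inequality is thus violated above $\kappa\simeq\sqrt2\,\eta$, so \eqref{crit} is optimal up to its constant. By \eqref{dict}, condition \eqref{crit} holds if
\begin{equation}
\frac{p_T}{p_*}\le\frac{\sqrt{1-\eta^2}}{45\sqrt2}.
\label{general}
\end{equation}

It remains to bound $\eta$, which does not depend on the beam polarisation. Eliminating $\boldsymbol\nu\cdot\hat k$ from the two equations for $\boldsymbol\nu$ gives
\begin{equation}
\beta\,\Omega\;\boldsymbol\nu\cdot\hat r=-2V_RV_L-\beta c_\theta\,(A_RV_L-A_LV_R).
\end{equation}
From \eqref{num}, $2V_RV_L>0.886$ and $|A_RV_L-A_LV_R|=27\chi/56<0.521$. Therefore $\eta\le1/|\boldsymbol\nu\cdot\hat r|<0.065/0.365<1/5$, and the right-hand side of \eqref{general} exceeds $1/65$. We conclude that
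\begin{equation}
0<p_T\le p_*/65\quad\Longrightarrow\quad\text{$\rho$ is entangled and Bell local for all POVMs},
\label{local}
\end{equation}
at any energy and for any longitudinal polarisation. This completes the proof of \eqref{main}.

\subsection{Bell locality for projective measurements}\label{sec:proj}

A larger region is obtained if one of the two spins is measured projectively, the other measurement remaining arbitrary. In Appendix~\ref{app:proj} we show that a local model then exists whenever
\begin{equation}
\sqrt{1-(1-t_1)(1-t_2)}+\frac{t_2^2\,\arccosh(t_1/t_2)}{\sqrt{t_1^2-t_2^2}}\le1 .
\label{proj}
\end{equation}
Set $x=p_T/p_*$. We use \eqref{t12}, the inequality $\sqrt{1-y}\le1-y/2$, and $\arccosh(t_1/t_2)\le\ln(2/C)$. It is then sufficient that
\begin{equation}
4x^2\,\frac{t_2^2}{C^2}\,\frac{\ln(2/C)}{\sqrt{t_1^2-t_2^2}}\le1 .
\label{proj2}
\end{equation}

For unpolarised beams at $365$ GeV,
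\begin{equation}
N=1.898+0.707\,c_\theta+0.137\,c_\theta^2,\qquad \frac{C}{x^2}=\frac{4p_*^2\Delta}{sN}\in(0.0149,\,0.0308).
\end{equation}
For $x\le1/6$, \eqref{t12} then gives $t_2<1.016\,C$ and $\sqrt{t_1^2-t_2^2}>0.9999$. The left-hand side of \eqref{proj2} is below $4.13\,x^2\ln(135/x^2)$, which increases with $x$ and equals $0.97$ at $x=1/6$. At this energy, therefore, no Bell inequality for spin projections is violated for
\begin{equation}
p_T\le p_*/6=7.4\ \text{GeV},
\end{equation}
whatever the number of measurement axes.

\section{Nonlocality and parity symmetry}\label{sec:parity}

Parity exchanges $V_R\leftrightarrow V_L$ and $A_R\leftrightarrow-A_L$, so $\Omega$ is parity odd. It also vanishes for a purely vector or purely axial top current, the two cases singled out in~\cite{MSTV}. We now show that the same quantity determines the largest available entanglement.

The rate can be written as
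\begin{equation}
N=\tfrac12\sigma_+(1+c_\theta)^2+\tfrac12\sigma_-(1-c_\theta)^2+\sigma_0s_\theta^2,
\end{equation}
with $\sigma_\pm=\sum_hw_h(V_h\pm h\beta A_h)^2$ and $\sigma_0=\sum_hw_hV_h^2/\gamma^2$. The inequality of arithmetic and geometric means gives $N\ge s_\theta^2(\sqrt{\sigma_+\sigma_-}+\sigma_0)$, with equality at $\tan^4(\theta/2)=\sigma_+/\sigma_-$. Lagrange's identity gives
\begin{equation}
\sigma_+\sigma_-=(\sigma_0+\beta^2\Delta)^2+4w_Rw_L\beta^2\Omega^2 .
\end{equation}
The maximum of \eqref{conc} over the scattering angle is therefore
\begin{equation}
C_{\max}=\frac{\beta^2\Delta}{\sigma_0+\sqrt{(\sigma_0+\beta^2\Delta)^2+4w_Rw_L\beta^2\Omega^2}}
\;\xrightarrow{\ \beta\to1\ }\;\Big(1+\frac{p_*^2}{2\mt^2}\Big)^{-1/2}.
\label{cmax}
\end{equation}
In the SM with unpolarised beams the limit is $0.99$. For $\Delta>0$, comparing with \eqref{chsh} shows that a maximally entangled state is reached at $\beta=1$ exactly when the CHSH threshold vanishes.

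At $\beta=1$ the state is supported on $\ket{\up\up}$ and $\ket{\dn\dn}$. Then $C=|C_{nn}|$ for either sign of $\Delta$, and the limit in \eqref{cmax} holds for $\Delta<0$ as well. For the case scanned in~\cite{MSTV}, a single mediator and unpolarised beams, it becomes
\begin{equation}
C_{\max}=\sqrt{\frac{1-\mathcal A_t^2}{1-\mathcal A_\ell^2\mathcal A_t^2}},\qquad
\mathcal A_f=\frac{2g_{Vf}g_{Af}}{g_{Vf}^2+g_{Af}^2}.
\end{equation}
This decreases with $|\mathcal A_t|$, in line with the correspondence observed there, unless the lepton coupling is purely chiral.

With both the photon and the $Z$, parity conservation is sufficient for maximal entanglement but not necessary. At high energy \eqref{VA} gives
\begin{equation}
\Omega=\frac{6\sW^2-1}{48\,\sW^2\cW^4},
\end{equation}
which vanishes at $\sW^2=1/6$ although parity is still violated. The proximity of the SM to this zero explains why $p_*$ is small compared with $\mt$.

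\section{Beyond the leading-order SM}\label{sec:eft}

\subsection{Dimension-six operators}

Consider the operators studied in~\cite{MSTV}, with real coefficients, keeping the squared dimension-six terms so that $\rho$ is positive. Four-fermion and current operators shift $V_h$ and $A_h$. Dipole operators add a term $D_h\,i\sigma^{\mu\nu}q_\nu/2\mt$ to the top current, with $q$ the momentum of the pair. By the Gordon identity, \eqref{TXL} becomes
\begin{equation}
T_h=V_h+D_h,\qquad X_h=\beta A_h,\qquad L_h=V_h/\gamma+\gamma D_h .
\end{equation}
The identities \eqref{ident} then hold with
\begin{align}
\Delta&=\sum_hw_h\big(V_h^2-A_h^2-\gamma^2D_h^2\big),\\
\Omega&=A_RV_L+A_LV_R+\gamma^2\big[A_RD_L+A_LD_R+\beta c_\theta(V_RD_L-V_LD_R)\big].
\end{align}
The derivations of \eqref{conc}, \eqref{chsh}, \eqref{general} and \eqref{proj} used only the reality of \eqref{un}, these identities, and $\Delta>0$. They therefore apply to the SMEFT whenever $\Delta>0$, with $\Omega\neq0$ for the two local models. Among these operators, only the dipoles can make $p_*$ depend on the scattering angle.

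\subsection{Complex form factors}

The most general amplitude for annihilation through a spin-one current has eight complex form factors. With spins quantised along $\hat k$,
\begin{align}
\ket{\psi_R}&=F^R_{\up\up}\cos^2\tfrac\theta2\,\ket{\up\up}+\tfrac12s_\theta\big(F^R_{\up\dn}\ket{\up\dn}+F^R_{\dn\up}\ket{\dn\up}\big)+F^R_{\dn\dn}\sin^2\tfrac\theta2\,\ket{\dn\dn},\\
\ket{\psi_L}&=F^L_{\up\up}\sin^2\tfrac\theta2\,\ket{\up\up}-\tfrac12s_\theta\big(F^L_{\up\dn}\ket{\up\dn}+F^L_{\dn\up}\ket{\dn\up}\big)+F^L_{\dn\dn}\cos^2\tfrac\theta2\,\ket{\dn\dn}.
\end{align}
At LO, $F_{\up\up}=T+X$, $F_{\dn\dn}=T-X$ and $F_{\up\dn}=F_{\dn\up}=L$. The general form covers the $Z$ width, CP-violating dipoles, and virtual QCD corrections of any order. The infrared divergences of the latter form a spin-independent factor~\cite{BecherNeubert}, which cancels in $\rho$.

Let $\delta_h=F^h_{\up\up}F^h_{\dn\dn}-F^h_{\up\dn}F^h_{\dn\up}$. For any symmetric $2\times2$ matrix $\tau$,
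\begin{equation}
C^2=|\tau_{RR}|^2+|\tau_{LL}|^2+2|\tau_{RL}|^2-2|\det\tau|\ge\big(|\tau_{RR}|-|\tau_{LL}|\big)^2,
\end{equation}
and here $|\tau_{hh}|\propto w_h|\delta_h|s_\theta^2$. The pair is thus entangled at all $0<\theta<\pi$ provided $w_R|\delta_R|\ne w_L|\delta_L|$. In the SM at LO, $\delta_L/\delta_R\simeq3$, so unpolarised beams are far from the exceptional case.

Next let $\theta\to0$, assuming $w_Rw_LF^R_{\up\up}F^L_{\dn\dn}\neq0$. Then $\tau_{RR}$ and $\tau_{LL}$ are $O(\theta^2)$, while $\tau_{RL}$ has a non-zero limit. The two product vectors in the range of $\rho$ are consequently $\psi_R+O(\theta^2)\psi_L$ and $\psi_L+O(\theta^2)\psi_R$. The state has the form \eqref{normal} with $\kappa=O(\theta^2)$. Up to $O(\theta^2)$, the top factors of the two vectors are
\begin{equation}
\ket a=\ket\up+\frac\theta2\,\frac{F^R_{\dn\up}}{F^R_{\up\up}}\ket\dn,\qquad
\ket b=\ket\dn-\frac\theta2\,\frac{F^L_{\up\dn}}{F^L_{\dn\dn}}\ket\up .
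\end{equation}
Their overlap is
\begin{equation}
\eta=\frac\theta2\,|\Xi|+O(\theta^2),\qquad
\Xi=\bigg(\frac{F^R_{\dn\up}}{F^R_{\up\up}}\bigg)^{\!*}-\frac{F^L_{\up\dn}}{F^L_{\dn\dn}} .
\end{equation}
If $\Xi\ne0$, then $\kappa/\eta\to0$, and \eqref{crit} gives a cone around the beam in which the state is Bell local for all POVMs.

At LO, $\Xi=-\beta\Omega/[\gamma(V_R+\beta A_R)(V_L-\beta A_L)]$. The cone can therefore disappear only if corrections cancel this term exactly. The same argument applies to spin-$\frac12$ baryon pairs produced through a photon, for which $\Xi=-2i\,{\rm Im}(G_E/G_M)/\gamma$ in terms of the electric and magnetic form factors. A non-real ratio $G_E/G_M$ makes these pairs Bell local near the beam.

\section{Conclusions}

At LO, top pairs at a lepton collider are entangled at every non-zero transverse momentum, but their Bell nonlocality has a threshold. The CHSH inequality is violated exactly above the scale $p_*$ of \eqref{pstar}, which lies between $35$ and $45$ GeV for unpolarised beams from FCC-$ee$ energies upwards. Below $p_*/65$ every Bell inequality is satisfied, for all measurements. The scale vanishes when parity is conserved, and it determines the maximal concurrence through \eqref{cmax}.

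Two questions remain open. First, we have located the onset of nonlocality only up to a constant factor. We do not know whether an inequality other than CHSH is violated between our local bounds and $p_*$. Second, our results concern two-body final states of on-shell tops. Hard gluon radiation reduces the entanglement~\cite{Aoude} and takes the state outside the rank-two family considered here. It will be needed for a precise prediction of $p_*$, as will width and bound-state effects close to threshold.

\appendix

\section{Local model for general measurements}\label{app:povm}

We prove that \eqref{crit} implies \eqref{lhv}. Normalising a response by means of a default outcome is an idea due to Barrett~\cite{Barrett}. The Fourier representation of $1/\cosh$ used below is familiar from matrix versions of the arithmetic--geometric mean inequality~\cite{Bhatia}.

\paragraph{Notation.} The state is separable if $c=0$ or $\eta=1$, so we take $0<\eta<1$. Exchanging labels if necessary, let $p\le q$, and write $p_0=p$, $p_1=q$. For the non-zero elements of two given POVMs, define the following functions of the outcomes:
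\begin{align}
x_0&=\bra aE_i\ket a,& x_1&=\bra bE_i\ket b,& Z&=c\,\bra bE_i\ket a,\nonumber\\
y_0&=\bra{a'}E'_j\ket{a'},& y_1&=\bra{b'}E'_j\ket{b'},& \xi&=\bra{b'}E'_j\ket{a'}.
\end{align}
The joint probability is
\begin{equation}
\Pr(i,j)=p\,x_0y_0+q\,x_1y_1+2\re(Z\xi),
\end{equation}
and positivity of the POVM elements gives $|Z|\le\kappa\sqrt{pq\,x_0x_1}$ and $|\xi|\le\sqrt{y_0y_1}$.

We write $\langle f\rangle$ for the sum of $f$ over outcomes. Thus $\langle x_g\rangle=\langle y_g\rangle=1$ for $g=0,1$. The sums $\langle Z\rangle$ and $\eta'\equiv\langle\xi\rangle$ are independent of the measurements, with $|\langle Z\rangle|=\kappa\eta\sqrt{pq}$ and $|\eta'|\le1$.

It suffices to write $\Pr(i,j)$ as a mixture, with fixed weights, of products of two non-negative factors. Each factor must depend on one measurement only, and its sum over outcomes must be independent of that measurement.

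\paragraph{The default outcome.} Define
\begin{equation}
m=\frac{x_0x_1}{x_0+x_1},\qquad d=\frac{m}{\langle m\rangle},\qquad \epsilon=\frac{\eta^2}{4}.
\end{equation}
The Cauchy--Schwarz inequality gives $\eta\le\langle\sqrt{x_0x_1}\rangle\le\sqrt{2\langle m\rangle}$. Hence
\begin{equation}
\epsilon\,d\le m/2,\qquad m\le\min(x_0,x_1),\qquad \epsilon\le1/4 .
\label{basic}
\end{equation}

\paragraph{Splitting the distribution.} Let $G_0$ be the set of top outcomes with $qx_1<p\epsilon x_0$, and let $G_1$ be its complement. Define
\begin{align}
f_0&=\tfrac1{10}\,p\epsilon x_0,& l_0&=\tfrac1{10}\,qx_1&&\text{on }G_0,\nonumber\\
f_1&=\tfrac1{10}\,q\max(m,\epsilon x_1),& l_1&=\tfrac1{10}\,p\min\big(x_0,\epsilon(x_0+x_1)\big)&&\text{on }G_1,
\end{align}
and $Z_g=Z$ on $G_g$. All these functions are set to zero outside their own set. On $G_g$ one has $f_gl_g=pq\epsilon\,x_0x_1/100$, so \eqref{crit} gives
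\begin{equation}
|Z_g|\le\tfrac49\sqrt{f_gl_g}.
\label{Zb}
\end{equation}
The sums obey
\begin{equation}
\langle f_0\rangle,\,\langle l_0\rangle\le\frac{p\epsilon}{10},\qquad
\langle f_1\rangle\le\frac{q(\langle m\rangle+\epsilon)}{10},\qquad
\langle l_1\rangle\le\frac{2p\epsilon}{10}.
\label{sums}
\end{equation}
With the constants $J_0=2p\epsilon/10$ and $J_1=4p\epsilon/10$, set
\begin{align}
\tilde Z_g&=Z_g-\langle Z_g\rangle d,\qquad\qquad \Lambda_g=l_g+\big(J_g-\langle l_g\rangle\big)d,\nonumber\\
\Phi_g&=p_gx_g-\Lambda_0-\Lambda_1-\kappa\eta\,p_gd+2\re(\eta'\tilde Z_g).
\end{align}
The sums $\langle\Lambda_g\rangle=J_g$ and $\langle\Phi_g\rangle=p_g(1-\kappa\eta)-J_0-J_1$ are independent of the measurement. Substitution verifies that
\begin{align}
\Pr(i,j)&=Q_0+Q_1+d\,\big[\kappa\eta\,(py_0+qy_1)+2\re(\langle Z\rangle\xi)\big],\label{split}\\
Q_g&=\Phi_g\,y_g+\Lambda_g\,(y_0+y_1)+2\re\big[\tilde Z_g(\xi-\eta'y_g)\big].
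\end{align}
The bracket in \eqref{split} has a fixed sum, and it is non-negative because $py_0+qy_1\ge2\sqrt{pq}\,|\xi|$. The last term of \eqref{split} is therefore already of the required form.

\paragraph{Positivity.} To treat $Q_g$ we need
\begin{equation}
\Lambda_g\ge l_g+\langle l_g\rangle d,\qquad \Phi_g\ge f_g+\langle f_g\rangle d .
\label{room}
\end{equation}
The first inequality follows from $J_g\ge2\langle l_g\rangle$. For the second, it suffices that the six terms below sum to at most $p_gx_g$. We list an upper bound on each, in units of $p_gx_g/10$:
\begin{equation}
\begin{array}{c|cccccc|c}
&f_g&\langle f_g\rangle d&l_0+l_1&(J_0+J_1)d&\kappa\eta\,p_gd&2|\tilde Z_g|&\text{total}\\
\hline
g=0&1/4&1/2&1&3&1/2&3/4&6\\
g=1&1&3/2&5/4&3&1/2&19/8&77/8
\end{array}
\end{equation}
The first four columns follow from \eqref{basic}, \eqref{sums} and $p\le q$. In the third, only one of $l_0,l_1$ is non-zero at each outcome, and $p\epsilon x_0\le qx_1$ on $G_1$. The fifth follows from $\kappa\eta\,d\le2(\kappa/\eta)m<m/20$. For the sixth, \eqref{Zb} gives
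\begin{equation}
2|\tilde Z_g|\le\tfrac12\big(f_g+l_g+\langle f_g\rangle d+\langle l_g\rangle d\big),
\end{equation}
where the four terms are bounded by $(\frac14,\frac14,\frac12,\frac12)$ for $g=0$ and by $(1,\frac54,\frac32,1)$ for $g=1$. Both totals are below $10$, which proves \eqref{room}.

\paragraph{The hidden variables.} Fix $g$ and let $\bar g=1-g$. Draw a phase $\vartheta$ uniformly, and an independent real number $\omega$ with density $1/[2\cosh(\pi\omega/2)]$. Denoting the average by $\mathbb E$, we have $\mathbb E\,e^{i\omega z}=1/\cosh z$. Define
\begin{align}
\varphi&=\frac{\pi|Z_g|}{\sqrt{2f_gl_g}}\cos(\omega z+\arg Z_g+\vartheta),& z&=\tfrac12\ln\frac{f_g}{l_g},\nonumber\\
\varphi'&=\frac{|\xi|}{\sqrt{y_0y_1}}\,\sgn\cos(\omega z'+\arg\xi-\vartheta),& z'&=\tfrac12\ln\frac{y_g}{2y_{\bar g}},
\end{align}
with $\varphi=0$ where $Z_g=0$ and $\varphi'=0$ where $\xi=0$. Both functions have zero mean. Both lie in $[-1,1]$, by \eqref{Zb} and $4/9<\sqrt2/\pi$. Averaging over $\vartheta$ and then over $\omega$, we find
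\begin{equation}
\mathbb E\,\varphi\varphi'=\frac{2\re(Z_g\xi)}{\sqrt{2f_gl_g\,y_0y_1}\,\cosh(z+z')}.
\end{equation}
The denominator equals $\frac12f_gy_g+l_gy_{\bar g}$. Hence, for all outcomes,
\begin{equation}
\big(\tfrac12f_gy_g+l_gy_{\bar g}\big)\,\mathbb E\,\varphi\varphi'=2\re(Z_g\xi).
\label{key}
\end{equation}
We claim that
\begin{align}
Q_g=\;&\mathbb E\,\big[\Phi_g+f_g\varphi-\langle f_g\varphi\rangle d\big]\,\big[y_g+\tfrac12y_g\varphi'-\tfrac12\langle y_g\varphi'\rangle y_g\big]\nonumber\\
+\;&\mathbb E\,\big[\Lambda_g+l_g\varphi-\langle l_g\varphi\rangle d\big]\,\big[y_0+y_1+y_{\bar g}\varphi'-\langle y_{\bar g}\varphi'\rangle y_g\big].
\label{model}
\end{align}
Indeed, the terms linear in $\varphi$ or $\varphi'$ average to zero. The bilinear terms are the image of \eqref{key} under the linear maps $f\mapsto f-\langle f\rangle d$ on the top side and $f\mapsto f-\langle f\rangle y_g$ on the antitop side. These maps send $Z_g$ to $\tilde Z_g$ and $\xi$ to $\xi-\eta'y_g$.

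The two top factors in \eqref{model} are non-negative by \eqref{room}, and the two antitop factors because $|\varphi'|\le1$. In order of appearance, the sums of the four factors are $\langle\Phi_g\rangle$, $1$, $J_g$ and $2$, independently of the measurements. Eqs.~\eqref{split} and \eqref{model} thus have the form \eqref{lhv}, with $\lambda$ consisting of $\omega$, $\vartheta$ and a label for the five product terms.

\section{Local model for projective measurements}\label{app:proj}

We use the Kochen--Specker response for a single spin~\cite{KS}, and decompose the conditional densities in the manner of Renner and Quintino~\cite{RennerQuintino}. For $\mathbf B=0$, the integral $I$ below is the one that appears in the steering problem for states with unpolarised spins~\cite{Jevtic}.

\paragraph{The model.} Let $\boldsymbol\lambda$ range over the unit sphere, with $d\lambda=d(\text{solid angle})/2\pi$. When measured along $\hat y$, the antitop returns $\sgn(\hat y\cdot\boldsymbol\lambda)$. For any vector $\mathbf v$,
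\begin{equation}
\int d\lambda\,(\mathbf v\cdot\boldsymbol\lambda)\sgn(\hat y\cdot\boldsymbol\lambda)=\mathbf v\cdot\hat y,\qquad
\int d\lambda\,|\mathbf v\cdot\boldsymbol\lambda|=|\mathbf v| .
\label{KSid}
\end{equation}
Write the top POVM as $E_i=e_i(1+\mathbf a_i\cdot\boldsymbol\sigma)$, with $\sum_ie_i=1$, $\sum_ie_i\mathbf a_i=0$ and $|\mathbf a_i|\le1$. In our case $\mathbf B_1=\mathbf B_2\equiv\mathbf B$ and $\mathcal C$ is symmetric, so
\begin{equation}
\Pr(i,\pm)=\tfrac12(\pi_i\pm\mathbf v_i\cdot\hat y),\qquad
\pi_i=e_i(1+\mathbf B\cdot\mathbf a_i),\qquad \mathbf v_i=e_i(\mathbf B+\mathcal C\mathbf a_i),
\end{equation}
with $|\mathbf v_i|\le\pi_i$. The numbers $\mathbf a_i\cdot\mathcal C\boldsymbol\lambda$ have zero mean under the weights $e_i$, and lie between $\pm|\mathcal C\boldsymbol\lambda|$. By convexity of the absolute value,
\begin{equation}
\sum_i|\mathbf v_i\cdot\boldsymbol\lambda|\le\max\big(|\mathbf B\cdot\boldsymbol\lambda|,|\mathcal C\boldsymbol\lambda|\big)\equiv G(\boldsymbol\lambda).
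\end{equation}

Suppose that $I\equiv\int d\lambda\,G\le1$, and add a constant to $G$ to obtain a function $H$ with unit integral. Define the joint density of $i$ and $\boldsymbol\lambda$ by
\begin{equation}
\mu_i=\mathbf v_i\cdot\boldsymbol\lambda+|\mathbf v_i\cdot\boldsymbol\lambda|
+\frac{\pi_i-|\mathbf v_i|}{1-\sum_k|\mathbf v_k|}\Big(H-\sum_k|\mathbf v_k\cdot\boldsymbol\lambda|\Big)\ge0 .
\end{equation}
If the denominator vanishes then so does the last bracket, and the term is omitted. The sum $\sum_i\mu_i=\mathbf B\cdot\boldsymbol\lambda+H$ is independent of the POVM, and we take it as the density of $\boldsymbol\lambda$. All terms in $\mu_i$ except the first are even in $\boldsymbol\lambda$. Eq.~\eqref{KSid} then gives
\begin{equation}
\int d\lambda\,\mu_i=\pi_i,\qquad \int d\lambda\,\mu_i\sgn(\hat y\cdot\boldsymbol\lambda)=\mathbf v_i\cdot\hat y .
\end{equation}
Thus $I\le1$ implies a local model.

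\paragraph{The integral.} Let $\hat e_1,\hat e_2$ be the eigenvectors of $\mathcal C$ with eigenvalues $t_1,t_2$, and let $\lambda_1=\hat e_1\cdot\boldsymbol\lambda$. Since $t_2\ge|C_{nn}|$ and $|\mathcal C\boldsymbol\lambda|\ge t_1|\lambda_1|$,
\begin{equation}
G\le\sqrt{t_1^2\lambda_1^2+t_2^2(1-\lambda_1^2)}-t_1|\lambda_1|+\max\big(|\mathbf B\cdot\boldsymbol\lambda|,t_1|\lambda_1|\big).
\end{equation}
Integrating, with $2\max(|y|,|y'|)=|y+y'|+|y-y'|$, we obtain
\begin{equation}
I\le\frac{t_2^2\,\arccosh(t_1/t_2)}{\sqrt{t_1^2-t_2^2}}+\frac{|\mathbf B+t_1\hat e_1|+|\mathbf B-t_1\hat e_1|}{2}.
\label{Ib}
\end{equation}

By \eqref{cart}, $\mathbf B=(2/N)\sum_hw_hn_h\,\mathbf u_h\times\hat n$, which lies in the scattering plane. For $\alpha=1,2$, regard $\sqrt{w_h/N}\,\mathbf u_h\cdot\hat e_\alpha$ as a vector with components $h=R,L$. These two vectors are orthogonal and have squared lengths $(1-t_\alpha)/2$. The vector $\sqrt{w_h/N}\,n_h$ has squared length $(1+C)/2$, and expanding it along them gives
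\begin{equation}
\frac{(\mathbf B\cdot\hat e_1)^2}{1-t_2}+\frac{(\mathbf B\cdot\hat e_2)^2}{1-t_1}=1+C .
\end{equation}
Set $R^2=1-(1-t_1)(1-t_2)$. By \eqref{t12}, $R^2-t_\alpha^2=(1-t_\alpha)(1+C)$, and therefore
\begin{equation}
\frac{(\mathbf B\cdot\hat e_1)^2}{R^2}+\frac{(\mathbf B\cdot\hat e_2)^2}{R^2-t_1^2}\le1 .
\end{equation}
So $\mathbf B$ lies inside the ellipse with foci $\pm t_1\hat e_1$ and semi-major axis $R$. The last term of \eqref{Ib} is then at most $R$, which proves \eqref{proj}.

\end{document}
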